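\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rul}{Rule}[section]

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\fvs}{\operatorname{fvs}}
\newcommand{\yes}{\textbf{yes}}
\newcommand{\no}{\textbf{no}}

\begin{document}

\title{Preprocessing for Treewidth:\\ A Short Proof of the Feedback Vertex Set Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bodlaender, Jansen and Kratsch showed that an instance of \textsc{Treewidth} with a feedback vertex set of size~$\ell$ can be reduced in polynomial time to an equivalent instance with $\Oh(\ell^4)$ vertices. Their kernel has nine reduction rules, and most of its analysis concerns long paths whose neighbors form a clique.

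We give a short, self-contained proof of this theorem. It uses four rules and leaves at most $3\ell^4$ vertices. The new ingredient is the following fact. If $X$ is a clique in~$G$, then any path in $G-X$ with at least $2|X|+2$ internal vertices, all of degree two in $G-X$, has an easily found edge whose contraction preserves the treewidth of~$G$. We prove this by an induction that eliminates one vertex at a time.
\end{abstract}

\section{Introduction}

\emph{Treewidth} measures how closely a graph resembles a tree, and many hard problems become tractable once a tree decomposition of small width is at hand. The \textsc{Treewidth} problem, which asks whether a graph~$G$ has treewidth at most~$k$, is NP-complete~\cite{ACP87}. In practice one first simplifies the input by reduction rules, which perform well in experiments~\cite{BK06,BKE05}.

Kernelization provides a way to state what such rules guarantee. A \emph{kernel} for a parameterized problem is a polynomial-time algorithm that replaces each instance by an equivalent one, whose size and parameter are bounded by a function of the original parameter. For \textsc{Treewidth} parameterized by~$k$ this function cannot be a polynomial unless NP $\subseteq$ coNP/poly~\cite{BDFH09,Drucker12}. This led Bodlaender, Jansen and Kratsch~\cite{BJK13} to study larger parameters, and in particular the following problem.
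\begin{quote}
\textsc{Treewidth parameterized by a feedback vertex set}\\
\textbf{Instance:} A graph $G$, an integer $k\geq 1$, and a set $S\subseteq V(G)$ for which $G-S$ is a forest.\\
\textbf{Parameter:} $\ell:=|S|$.\\
\textbf{Question:} Does $\tw(G)\leq k$ hold?
\end{quote}
Their main theorem gives a kernel with $\Oh(\ell^4)$ vertices. They also gave a cubic-vertex kernel for the parameter vertex cover, which Jansen~\cite{Jansen15} improved to a quadratic one. For feedback vertex sets we know of no better bound and no other proof. The recent algorithm of Molter, Zehavi and Zivan~\cite{MZZ25}, for example, invokes the original kernel.

The difficult part of that kernel is to shorten the \emph{clique-seeing paths}: paths of degree-two vertices of the forest whose neighbors in~$S$ form a clique~$X$. This is done in \cite[Sections 4.2--4.4]{BJK13} in three ways. If $|X|\leq k-2$, an edge is contracted, which is justified by a case analysis on the positions of three bags in a tree decomposition. If the path and the clique together separate the ends of the path, a vertex is deleted; this relies on the theorem of Bodlaender and Koster on minimal almost clique separators~\cite{BK06}. A long path that survives both rules is shown to force a large clique minor, with separate arguments for $|X|=k-1$, $|X|=k$ and $|X|>k$.

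\paragraph{Our work.}
We prove the $\Oh(\ell^4)$ bound with a single rule for clique-seeing paths. The rule contracts an edge $uv$ when every neighbor of~$u$ in~$X$ is also seen earlier on the path, and every neighbor of~$v$ in~$X$ is also seen later. Lemma~\ref{lem:path} shows that this never changes the treewidth, regardless of the size of~$X$ and of how the ends of the path are connected. The three arguments above, the separator theorem and the rule based on it are therefore no longer needed. As each vertex of~$X$ forbids at most two edges, the bound on the length of the paths is immediate.

Lemma~\ref{lem:path} and its proof are the contribution of this paper. The closest earlier statement is \cite[Rule 4.7]{BJK13}, which imposes only the condition on~$u$ but requires $|X|\leq k-2$. The overall plan, our other three rules and the final count come from~\cite{BJK13} and the work it builds on. We streamline these parts and prove them in full, so that the kernel depends only on textbook facts about tree decompositions. The lower bounds of~\cite{BJK13} are not treated here.

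\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects definitions and basic facts about eliminating vertices. Section~\ref{sec:kernel} presents the four rules, proves them correct, and bounds the size of a reduced instance. Section~\ref{sec:conclusions} contains closing remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

Graphs are finite, simple and undirected. For $A\subseteq V(G)$ we let $N_G(A)$ be the set of vertices outside~$A$ that have a neighbor in~$A$, and we say that $A$ \emph{sees} these vertices. We write $N_G(v)$ for $N_G(\{v\})$, and $N_G[v]$ for $N_G(v)\cup\{v\}$. The empty set counts as a clique. The graph $G/uv$ arises from~$G$ by contracting the edge~$uv$. To \emph{complete} a vertex set is to add all missing edges inside it. To \emph{eliminate} a vertex~$z$ is to complete $N_G(z)$ and delete~$z$; the result is denoted by $G*z$.

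\subsection{Treewidth}

A \emph{tree decomposition} of~$G$ consists of a tree~$T$ and a \emph{bag} $B_t\subseteq V(G)$ for each node~$t$. Every edge of~$G$ must have both ends in a common bag, and for every vertex the nodes whose bags contain it must form a nonempty subtree. The \emph{width} is the size of a largest bag minus one, and the \emph{treewidth} $\tw(G)$ is the least possible width. We use the following standard facts.

\begin{proposition}[See e.g.~\cite{Bodlaender98,Diestel10}]\label{prop:basic}
Let $G$ be a graph with a tree decomposition $(T,\{B_t\})$.
\begin{enumerate}
\item[(i)] Every minor of $G$ has treewidth at most $\tw(G)$.
\item[(ii)] Every clique of $G$ lies in a bag. Hence $\tw(G)\geq d$ if $G$ has a complete minor on $d+1$ vertices.
\item[(iii)] If $G=G_1\cup G_2$ and $V(G_1)\cap V(G_2)$ is a clique in both $G_1$ and $G_2$, then $\tw(G)=\max\{\tw(G_1),\tw(G_2)\}$.
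\item[(iv)] If $st$ is an edge of $T$, then $B_s\cap B_t$ meets every path of $G$ whose ends lie in bags on opposite sides of~$st$.
\end{enumerate}
\end{proposition}

\subsection{Lemmata}

It is well known that an optimal elimination ordering can be chosen to end with any given clique~\cite{BFKKT12,Dirac61}. We need only one step of such an ordering.

\begin{lemma}[Folklore]\label{lem:elim}
Let $G$ be a graph.
\begin{enumerate}
\item[(a)] Every vertex $z$ satisfies $\tw(G)\leq\max\{\deg_G(z),\tw(G*z)\}$.
\item[(b)] If $X\subsetneq V(G)$ is a clique, then some vertex $z\notin X$ satisfies $\deg_G(z)\leq\tw(G)$ and $\tw(G*z)\leq\tw(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Proposition~\ref{prop:basic}(iii) to the union of $G*z$ and the complete graph on $N_G[z]$. This union contains~$G$.

For (b), take a decomposition of minimum width with as few nodes as possible, and root it at a bag containing~$X$. If the root is the only node, choose any $z\notin X$. Otherwise take a leaf other than the root. By minimality its bag has a vertex~$z$ that is missing from the parent bag, and hence from all other bags; in particular $z\notin X$. In both cases a single bag contains~$z$, so this bag contains $N_G[z]$. Thus $\deg_G(z)\leq\tw(G)$, and deleting~$z$ from the bag gives a decomposition of $G*z$.
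\end{proof}

The definition of elimination directly gives the following.

\begin{observation}\label{obs:two}
If $a$ and $b$ are adjacent in $G$, then the neighborhood of $b$ in $G*a$ is $N_G(\{a,b\})$, and $(G*a)*b$ is obtained from $G-\{a,b\}$ by completing this set.
\end{observation}

\section{A four-rule kernel for Treewidth parameterized by Feedback Vertex Set}\label{sec:kernel}

Throughout this section $(G,k,S)$ is the current instance and $F:=G-S$ is its forest. A rule either answers \yes{} or \no{}, which stands for returning a fixed instance with that answer, or it modifies~$G$. No modification affects $k$ or~$S$. A rule is \emph{safe} if its answers are correct and its modifications preserve both the answer and the fact that $G-S$ is a forest.

We begin with two known rules.

\begin{rul}[Large target]\label{rule:trivial}
If $k>\ell$, answer \yes.
\end{rul}

Adding $S$ to all bags of a decomposition of~$F$ of width at most one shows that $\tw(G)\leq\ell+1$, so this rule is safe. The second rule is due to Clautiaux et al.~\cite{CCMN03} and Bodlaender~\cite{Bodlaender03}.

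\begin{rul}[Disjoint paths]\label{rule:paths}
If two nonadjacent vertices $x,y\in S$ are joined by $k+1$ internally vertex-disjoint paths, add the edge~$xy$.
\end{rul}

\begin{lemma}\label{lem:paths}
Rule~\ref{rule:paths} is safe.
\end{lemma}

\begin{proof}
The forest is unchanged, and adding an edge cannot lower the treewidth. It remains to show that every decomposition of~$G$ of width at most~$k$ has a bag containing $x$ and~$y$. Suppose that one does not. Let $s$ be the node of the subtree of~$x$ nearest to the subtree of~$y$, and let $t$ be the next node in that direction. Then $x\in B_s\setminus B_t$ and $y\notin B_s$. So $B_s\cap B_t$ has at most~$k$ vertices and avoids $x$ and~$y$. By Proposition~\ref{prop:basic}(iv) it meets all $k+1$ paths, which is impossible.
\end{proof}

Once Rule~\ref{rule:paths} no longer applies, only few disjoint parts of~$F$ can see two nonadjacent vertices of~$S$. The remaining two rules shrink the parts that see a clique: leaves in Section~\ref{sec:leaves}, and paths in Section~\ref{sec:cliqueseeing}.

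\subsection{Leaves of the forest}\label{sec:leaves}

The next rule combines the rules for simplicial and almost simplicial vertices from~\cite{BKE05} and \cite[Section 4.1]{BJK13}, in the one situation where we need them. The last paragraph of its correctness proof follows the idea of \cite[Lemma 6]{BJK13}.

\begin{rul}[Leaf]\label{rule:leaf}
Suppose that $v$ has degree at most one in~$F$ and that $X:=N_G(v)\cap S$ is a clique. If $v$ has a neighbor~$u$ in~$F$, let $A$ be the vertex set of the component of $G-(X\cup\{v\})$ containing~$u$. Put
\[
d:=\begin{cases}
|X|+1 & \text{if $u$ exists and $X\subseteq N_G(A)$,}\\
|X| & \text{otherwise.}
\end{cases}
\]
If $d>k$, answer \no. Otherwise eliminate~$v$.
\end{rul}

\begin{lemma}\label{lem:leaf}
Rule~\ref{rule:leaf} is safe.
\end{lemma}

\begin{proof}
Eliminating~$v$ only adds edges between $u$ and~$X$, so the new forest is $F-v$. It suffices to prove that $\tw(G)=\max\{d,\tw(G*v)\}$.

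The graph $G*v$ is a minor of~$G$: it is $G/uv$ if $u$ exists, and $G-v$ if not. Moreover $X\cup\{v\}$ is a clique, and if $d=|X|+1$ then contracting~$A$ extends it by one vertex. Hence $\tw(G)$ is at least the maximum.

If $d=\deg_G(v)$, the reverse inequality is Lemma~\ref{lem:elim}(a). Otherwise $u$ exists and some $x\in X$ has no neighbor in~$A$. Then the clique $Z:=(X\setminus\{x\})\cup\{v\}$ contains $N_G(A)$, so $G$ is the union of $G-A$ and $G[A\cup Z]$, which intersect in~$Z$. In $G*v$ the set $X\cup\{u\}$ is a clique. Therefore $G-A$ becomes a subgraph of $G*v$ when we rename $v$ to~$u$, and $G[A\cup Z]$ becomes one when we rename $v$ to~$x$. Proposition~\ref{prop:basic}(iii) gives $\tw(G)\leq\tw(G*v)$.
\end{proof}

\subsection{Clique-seeing paths}\label{sec:cliqueseeing}

We use the notion of a clique-seeing path from~\cite{BJK13}, relaxed so that the clique may contain vertices that the path does not see.

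\begin{definition}
Let $X$ be a clique in~$G$. A path $(v_0,\ldots,v_{r+1})$ in $G-X$ is \emph{clique-seeing} with respect to~$X$ if its internal vertices $v_1,\ldots,v_r$ all have degree two in $G-X$.
\end{definition}

The endpoints $v_0$ and $v_{r+1}$ may have arbitrary further neighbors. Our last rule is the following.

\begin{rul}[Long path]\label{rule:long}
Suppose that $(v_0,\ldots,v_{r+1})$ is a path in~$F$ whose internal vertices have degree two in~$F$, that $X:=N_G(\{v_1,\ldots,v_r\})\cap S$ is a clique, and that $r\geq 2|X|+2$. For each $x\in X$, mark the edge just after the first internal vertex adjacent to~$x$, and the edge just before the last internal vertex adjacent to~$x$. Contract an unmarked edge between two internal vertices.
\end{rul}

Such an edge exists, because at most $2|X|$ of the $r-1$ candidates are marked. The correctness of the rule comes from the next lemma. Its proof takes a good vertex to eliminate in the contracted graph and imitates that step in~$G$. Either the edge~$uv$ can be disposed of by eliminating two vertices at once, or we obtain a smaller instance of the same situation.

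\begin{lemma}\label{lem:path}
Let $X$ be a clique in a graph~$G$, and let $u,v$ be consecutive internal vertices of a path that is clique-seeing with respect to~$X$. Let $P$ be the set of vertices of the path before~$u$, and $Q$ the set of those after~$v$. If
\begin{equation}\label{eq:seen}
N_G(u)\cap X\subseteq N_G(P)\qquad\text{and}\qquad N_G(v)\cap X\subseteq N_G(Q),
\end{equation}
then $\tw(G/uv)=\tw(G)$.
\end{lemma}

\begin{proof}
Let $G':=G/uv$, let $w$ be the vertex created by the contraction, and put $h:=\tw(G')$. As $G'$ is a minor of~$G$, we only have to show that $\tw(G)\leq h$. We use induction on $|V(G)|$.

Write $X_u:=N_G(u)\cap X$ and $X_v:=N_G(v)\cap X$. Let $p\in P$ precede~$u$ on the path and let $q\in Q$ follow~$v$. Then $p\neq q$ and
\[
N_G(u)=X_u\cup\{p,v\},\qquad N_G(v)=X_v\cup\{u,q\}.
\]
By Lemma~\ref{lem:elim}(b) there is a vertex $z\notin X$ of~$G'$ with
\[
\deg_{G'}(z)\leq h\qquad\text{and}\qquad \tw(G'*z)\leq h.
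\]
No vertex outside~$X$ is adjacent to both $u$ and~$v$. So if $z\neq w$, then also $\deg_G(z)=\deg_{G'}(z)\leq h$.

\medskip\noindent\textbf{Case 1: $z=w$.}
We eliminate $u$ and then~$v$ from~$G$. First, $\deg_G(u)=|X_u|+2\leq\deg_{G'}(w)\leq h$. Since $N_G(\{u,v\})=N_{G'}(w)$, Observation~\ref{obs:two} shows that $v$ has degree at most~$h$ in $G*u$, and that $(G*u)*v=G'*w$. Two applications of Lemma~\ref{lem:elim}(a) give $\tw(G)\leq h$.

\medskip\noindent\textbf{Case 2: $P=\{z\}$ or $Q=\{z\}$.}
By symmetry assume that $P=\{z\}$, and give $w$ the name~$v$ in~$G'$. We eliminate $z$ and then~$u$ from~$G$. By~\eqref{eq:seen} we have $X_u\subseteq N_G(z)$, and therefore
\[
N_G(\{z,u\})=(N_G(z)\setminus\{u\})\cup\{v\}=N_{G'}(z).
\]
The graphs $G-\{z,u\}$ and $G'-z$ differ only in edges between $v$ and~$X_u$, and these edges lie inside the displayed set. So Observation~\ref{obs:two} shows that $u$ has degree at most~$h$ in $G*z$, and that $(G*z)*u=G'*z$. Again two applications of Lemma~\ref{lem:elim}(a) give $\tw(G)\leq h$.

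\medskip\noindent\textbf{Case 3: any other $z$.}
We check that the hypotheses of the lemma hold in $G*z$, for the same $X$, $u$ and~$v$, after dropping $z$ from the path if it lies on it.

If $z$ is not on the path, then it is adjacent to no internal vertex. These vertices keep their neighborhoods, and the endpoints lose no neighbor in~$X$.

Otherwise assume by symmetry that $z\in P$, so that $|P|\geq 2$. If $z$ is the endpoint of the path, then the only internal vertex adjacent to it becomes the new endpoint. If $z$ is internal, then its only two neighbors outside~$X$ each exchange $z$ for the other. Either way the shortened path is clique-seeing in $G*z$. Furthermore $z$ has a neighbor in~$P$, which inherits all of $N_G(z)\cap X$. Hence $P\setminus\{z\}$ now sees every vertex of~$X$ that $P$ saw before, including any that $u$ may have inherited from~$z$. The neighborhood of~$v$ is unchanged and $Q$ loses no neighbor in~$X$, so~\eqref{eq:seen} still holds.

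Eliminating~$z$ commutes with contracting~$uv$, so the induction hypothesis gives
\[
\tw(G*z)=\tw((G*z)/uv)=\tw(G'*z)\leq h.
\]
Together with $\deg_G(z)\leq h$ and Lemma~\ref{lem:elim}(a), this yields $\tw(G)\leq h$.
\end{proof}

Neither half of~\eqref{eq:seen} can be omitted. Take a four-cycle $(p,u,v,q)$ and $X=\{x\}$, where $x$ is adjacent to $p$, $u$ and~$v$. The first half holds, but contracting~$uv$ lowers the treewidth from three to two.

\begin{lemma}\label{lem:long}
Rule~\ref{rule:long} is safe.
\end{lemma}

\begin{proof}
Contracting an edge of~$F$ leaves a forest. The path is clique-seeing with respect to~$X$. If $v_iv_{i+1}$ is unmarked, then $v_i$ is not the first internal neighbor of any $x\in X$, and $v_{i+1}$ is not the last. Thus~\eqref{eq:seen} holds for $u=v_i$ and $v=v_{i+1}$, and Lemma~\ref{lem:path} applies.
\end{proof}

\subsection{The kernelization}\label{sec:count}

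The algorithm applies Rules~\ref{rule:trivial}--\ref{rule:long}, in any order, for as long as possible. A vertex created by a contraction takes the name of one of the two vertices it replaces.

\begin{theorem}\label{thm:main}
\textsc{Treewidth parameterized by a feedback vertex set} admits a kernel with $\Oh(\ell^4)$ vertices. More precisely, in polynomial time one can either decide an instance $(G,k,S)$, or compute an equivalent instance $(G',k,S)$ with $k\leq\ell$, $V(G')\subseteq V(G)$ and $|V(G')|\leq 3k\ell^3\leq 3\ell^4$.
\end{theorem}

\begin{proof}
All four rules are safe. Rule~\ref{rule:paths} can be tested by maximum flow, Rule~\ref{rule:leaf} by a graph search, and Rule~\ref{rule:long} by trying the at most $|V(G)|^2$ paths of the forest. Each modification removes a vertex or adds an edge inside~$S$, so the algorithm runs in polynomial time. Suppose that it stops without an answer, with graph~$G'$ and forest $F=G'-S$. By Rule~\ref{rule:trivial} we have $1\leq k\leq\ell$. Put
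\[
b:=k\binom{\ell}{2}\qquad\text{and}\qquad r:=2\ell+2.
\]

Call a connected set of vertices of~$F$ a \emph{link} if it sees two nonadjacent vertices of~$S$. Any family of pairwise disjoint links has at most~$b$ members. Otherwise $k+1$ of them would see the same nonadjacent pair, and Rule~\ref{rule:paths} would apply.

By Rule~\ref{rule:leaf}, each vertex of degree at most one in~$F$ forms a link, so there are at most~$b$ such vertices. As $F$ is a forest, it then has at most~$b$ vertices of degree three or more. The vertices of degree two form at most~$2b$ maximal paths, since these paths correspond to distinct edges of the forest obtained by suppressing all vertices of degree two.

Cut each of these paths into segments of exactly~$r$ vertices and a remainder of at most $r-1$ vertices. Every segment is a link, or else Rule~\ref{rule:long} would apply to it together with its two neighbors in~$F$. So there are at most~$b$ segments altogether, and
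\[
|V(F)|\leq 2b+2b(r-1)+br=3br=3k\ell(\ell^2-1).
\]
Adding the $\ell$ vertices of~$S$ gives $|V(G')|\leq 3k\ell^3\leq 3\ell^4$.
\end{proof}

As in~\cite{BJK13}, the set~$S$ need not be supplied. Let $\fvs(G)$ be the least size of a feedback vertex set of~$G$. One of size at most $2\fvs(G)$ can be found in polynomial time~\cite{BG96}, which gives the following.

\begin{corollary}
In polynomial time one can either decide an instance $(G,k)$ of \textsc{Treewidth}, or compute an equivalent instance $(G',k)$ with $V(G')\subseteq V(G)$ and $|V(G')|\leq 48\fvs(G)^4$.
\end{corollary}

\section{Conclusions}\label{sec:conclusions}

We obtained the feedback vertex set kernel for \textsc{Treewidth} from four rules, by showing that a clique-seeing path can be shortened without regard to~$k$ or to the rest of the graph. The same algorithm gives the cubic-vertex kernel of~\cite{BJK13} for vertex cover. If $F$ has no edges then it never acquires any, and the proof of Theorem~\ref{thm:main} leaves at most $\ell+k\binom{\ell}{2}$ vertices.

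For small~$k$ the bound can be sharpened. If the internal vertices of a path in~$F$ see a clique of more than~$k$ vertices of~$S$, then contracting them gives a complete minor on $k+2$ vertices, and we may answer \no. With this extra test the count works for $r=2k+2$ and gives $\Oh(k^2\ell^2)$ vertices.

We have not lowered the exponent four. Our count allows $\Oh(\ell^3)$ segments of $\Oh(\ell)$ vertices each, and it would be interesting to know whether Jansen's technique for vertex cover~\cite{Jansen15} can reduce the number of segments to $\Oh(\ell^2)$.

\end{document}
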